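\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\jrit}{\operatorname{Jrit}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Lad}{\Lambda_{d,\overline{p'}}}
\newcommand{\vep}{\varepsilon}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title{Collet--Eckmann maps with non-empty Fatou set,\\ without parameter exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
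\maketitle

\begin{abstract}
M.~Aspenberg, M.~Bylund and W.~Cui showed that a slowly recurrent rational
Collet--Eckmann map with non-empty Fatou set is a Lebesgue density point of
hyperbolic maps, among the maps with the same critical multiplicities. We give a
short proof of their theorem which uses no parameter exclusion. The proof also
shows that the assumption of slow recurrence can be dropped.
\end{abstract}

\section{Introduction}

A rational map is \emph{hyperbolic} when all of its critical orbits converge to
attracting cycles. A conjecture going back to P.~Fatou predicts that every
rational map can be approximated by hyperbolic ones. Near a map with some
non-uniform expansion one can ask for more, namely for the proportion of small
perturbations which are hyperbolic. We show that this proportion tends to one at
every Collet--Eckmann map with non-empty Fatou set.

The condition is named after P.~Collet and J.-P.~Eckmann \cite{CE}, who studied
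it for interval maps. For maps with non-recurrent critical points, the density
statement is due to J.~Rivera-Letelier \cite{RL} in the unicritical family and to
M.~Aspenberg \cite{A} for rational maps. J.~Graczyk and G.~\'Swi\c{a}tek obtained
it at parameters which are typical for harmonic measure on the boundary of the
Mandelbrot set; see \cite{GSw}. M.~Aspenberg, M.~Bylund and W.~Cui \cite{ABC1}
proved it for slowly recurrent rational Collet--Eckmann maps. In \cite{ABC2} they
removed the recurrence assumption in the unicritical family. They noted there
that the argument applies to rational maps with one critical point in the Julia
set, and that their methods are likely to extend further. Both papers rest on the
parameter exclusion of M.~Benedicks and L.~Carleson \cite{BC}, with its
partitions, bound and free periods, distortion sums and large deviation
estimates. None of these is needed here.

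We write $\JJ(f)$ and $\FF(f)$ for the Julia and Fatou sets of a rational map
$f$, and $\jrit(f)$ for the set of its critical points in $\JJ(f)$. In the next
two definitions, derivatives and distances are spherical.

\begin{Def}[Collet--Eckmann condition]\label{def:CE}
Let $f$ be a rational map which is not hyperbolic and has no parabolic cycle. We
call $f$ a \emph{Collet--Eckmann map} if, for some $C_0,\gamma_0>0$,
\begin{equation}\label{eq:CE}
|Df^n(f(c))|\geq C_0e^{\gamma_0 n}
\quad\text{for all } c\in\jrit(f) \text{ and } n\geq0.
\end{equation}
\end{Def}

\begin{Def}[Slow recurrence]
We call $f$ \emph{slowly recurrent} if
$\inf_{n\geq1}e^{\alpha n}\dist(f^n(c),\jrit(f))>0$ for every $\alpha>0$ and
every $c\in\jrit(f)$.
\end{Def}

Let $\RR_d$ be the space of rational maps of degree $d\geq2$. As in \cite{ABC1},
$\Lad$ consists of the maps in $\RR_d$ having exactly $p'$ distinct critical
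points, with a prescribed list $\overline{p'}$ of multiplicities. It is a complex
manifold \cite[Theorem~2.1]{LSS}, on which the critical points locally move
holomorphically. If M\"obius conjugate maps are identified, then the space is
represented near $f$ by the $p'$-dimensional submanifold $\Lambda_f$ of G.~Levin
\cite[Theorem~1]{Le}. Everything below holds with either convention.

Our result is the following. The main theorem of \cite{ABC1} is the case in which
$f$ is slowly recurrent.

\begin{Thm}\label{main}
Let $f\in\Lad$ be a Collet--Eckmann map with $\JJ(f)\neq\Chat$. Then the set of
hyperbolic maps in $\Lad$ has Lebesgue density one at $f$.
\end{Thm}

The maps whose critical points are all simple form an open subset of $\RR_d$, so
we have the following consequence.

\begin{Cor}
If, in addition, all critical points of $f$ are simple, then the set of
hyperbolic maps in $\RR_d$ has Lebesgue density one at $f$.
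\end{Cor}

The proof compares two powers of the size $r$ of the perturbation. First, all
points which are not attracted to an attracting cycle of the perturbed map lie in
one neighbourhood of $\JJ(f)$, whose area is at most $r^{\kappa}$ for some
$\kappa>0$. Second, for any $\vep>0$, a critical orbit spreads the whole
parameter ball of radius $r$ over a region of size at least $r^{\vep}$, in a way
that does not degenerate as $r\to0$. If $2\vep<\kappa$, then the neighbourhood
takes up a negligible part of that region. Thus we never have to reach a scale of
order one, and this is why the parameter ball need not be partitioned.

The plan of comparing the parameter space with a thin neighbourhood of one Julia
set goes back to Tan Lei \cite{T} and to \cite{RL}, where an estimate of the type
of Lemma~\ref{thin} is proved for non-recurrent unicritical maps. Rescaled
critical orbit maps at Collet--Eckmann parameters were used, under further
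hypotheses, by M.~Astorg, T.~Gauthier, N.~Mihalache and G.~Vigny \cite{AGMV} and
by Z.~Ji and J.~Xie \cite{JX}. The latter also obtain normal families with
non-constant limits while allowing bounded criticality. Our count of deep returns
is an elementary relative of an estimate of M.~Denker, F.~Przytycki and
M.~Urba\'nski \cite{DPU}.

\section{Preliminaries}

From now on $f$ is as in Theorem~\ref{main}, and $\JJ=\JJ(f)$. A chart centred at
$f$ gives a holomorphic family $f_a$, with $a$ near $0$ in $\CC^N$ and $f_0=f$.
Each critical point $c$ of $f$ continues to a critical point $c(a)$ of $f_a$, and
$f_a$ has no others. Let $B_r=\{a\in\CC^N:|a|\leq r\}$, and let $m$ be Lebesgue
measure on $\CC^N$. Having density one at $f$ does not depend on the chart.

After conjugating the family by a fixed M\"obius map, we may assume that
$\infty\in\FF(f)$. Then $\JJ$ is a compact subset of $\CC$ which contains no pole
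of $f$. We use the Euclidean metric, except where the spherical distance $\sigma$
is indicated. The two are comparable near $\JJ$, so \eqref{eq:CE} remains true
with another $C_0$. Put $\NN_t=\{z\in\CC:\dist(z,\JJ)\leq t\}$. Fix $\delta>0$
such that $f$ has no pole in $\NN_\delta$, and fix $\Gamma\geq2$ such that, for
all small $a$,
\begin{gather}
|f'(z)|\leq\Gamma,\quad |f''(z)|\leq\Gamma,\quad |f_a(z)-f(z)|\leq\Gamma|a|
\qquad (z\in\NN_\delta),\label{eq:local}\\
\sigma(f_a(z),f(w))\leq\Gamma\,(|a|+\sigma(z,w))
\qquad (z,w\in\Chat).\label{eq:global}
\end{gather}
Constants, including those implicit in $O(\cdot)$, never depend on the radius $r$
or on the number of iterates, unless we say so.

We quote two theorems. The first concerns the single map $f$. Part (i) is due to
J.~Graczyk and S.~Smirnov \cite{GS}. Parts (ii) and (iii) are Proposition~3.1 and
Corollary~1.2 of F.~Przytycki and S.~Rohde \cite{PR}; for (ii) see also
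\cite{PRS}.

\begin{Thm}\label{single}
Let $f$ be a Collet--Eckmann map with $\infty\in\FF(f)$.
\begin{itemize}
\item[(i)] $\FF(f)$ is the union of the basins of finitely many attracting
cycles.
\item[(ii)] There are $\delta_0>0$ and $\lambda>1$ such that, for all $x\in\JJ$
and $k\geq1$, every component of $f^{-k}(\{z:\sigma(z,x)<\delta_0\})$ has
spherical diameter at most $\lambda^{-k}$.
\item[(iii)] The upper Minkowski dimension of $\JJ$ is less than $2$. That is,
there is $\tau>0$ such that $\area(\NN_t)=O(t^\tau)$ as $t\to0$.
\end{itemize}
\end{Thm}

The second is Levin's transversality theorem \cite[Theorem~1]{Le}, in the case of
one chosen critical point. It concerns first derivatives at $a=0$ only.

\begin{Thm}\label{levin}
Suppose that $f$ is not a flexible Latt\`es map. Let $c$ be a critical point
whose orbit avoids $\infty$, whose $\omega$-limit set has zero area, and for
which the series $\sum_k|Df^k(f(c))|^{-1}$ of inverse spherical derivatives
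converges. Then there is a unit vector $u\in\CC^N$ such that
\[
\lim_{k\to\infty}\frac{1}{(f^k)'(f(c))}\,
\frac{d}{dt}\Big|_{t=0}f_{tu}^{k+1}(c(tu))
\]
exists in $\CC\setminus\{0\}$.
\end{Thm}

These are essentially the tools which \cite{ABC1} also takes from the literature.
The difference is that we use (iii) where that paper uses only $\area(\JJ)=0$.

For small $a$, the attracting cycles of $f$ continue to attracting cycles of
$f_a$. We say that $z$ is \emph{captured} by $f_a$ if its $f_a$-orbit converges
to one of these cycles. This is an open condition on $(a,z)$, and by
Theorem~\ref{single}(i) it holds on $\{0\}\times\FF(f)$. A point $z$ is captured
if and only if $f_a(z)$ is.

Finally, fix $c\in\jrit(f)$. We follow its critical value by means of
\[
\xi_k(a)=f_a^{k+1}(c(a)),\qquad v_k=\xi_k(0)\in\JJ\qquad(k\geq0).
\]
For $r>0$ so small that $B_{2r}$ lies in the chart, we keep track of just two
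numbers at each time,
\[
\rho_k=\max_{a\in B_r}|\xi_k(a)-v_k|
\qquad\text{and}\qquad
R_k=\max_{a\in B_{2r}}|\xi_k(a)-v_k|.
\]
They depend on $r$ and satisfy $0\leq\rho_k\leq R_k\leq\infty$.

\section{Lemmas}

We first locate the points which are not captured. Then we show that $\rho_k$
grows exponentially, and that $R_k/\rho_k$ stays bounded until $R_k$ reaches
$r^\vep$.

\subsection{Points which are not captured}

\begin{Lem}\label{thin}
There are $\beta,C_1>0$ such that the following holds for all small $r$. If
$a\in B_r$ and $z$ is not captured by $f_a$, then $z\in\NN_{C_1r^\beta}$.
\end{Lem}

\begin{proof}
The set $\{w:\sigma(w,\JJ)\geq\delta_0/2\}$ is a compact subset of $\FF(f)$. So
if $r$ is small, all of its points are captured by $f_a$. Hence
$\sigma(f_a^k(z),\JJ)<\delta_0/2$ for every $k$. By \eqref{eq:global} and
induction,
\[
\sigma(f_a^k(z),f^k(z))\leq(\Gamma+\dots+\Gamma^k)\,r\leq2\Gamma^kr.
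\]
Let $k$ be the largest integer with $2\Gamma^kr\leq\delta_0/2$. Then $f^k(z)$
lies in the spherical disc of radius $\delta_0$ about some $x\in\JJ$. The
component containing $z$ of the preimage of this disc under $f^k$ also contains a
preimage of $x$, which belongs to $\JJ$. By Theorem~\ref{single}(ii),
$\sigma(z,\JJ)\leq\lambda^{-k}$. Since $\Gamma^{-k}<4\Gamma r/\delta_0$, the
lemma follows with $\beta=\log\lambda/\log\Gamma$.
\end{proof}

\subsection{Transversality}

\begin{Lem}\label{growth}
Let $\gamma=\gamma_0/2$. There is $k_0$, independent of $r$, such that
\[
\rho_k\geq re^{\gamma k}\quad\text{for all } k\geq k_0.
\]
\end{Lem}

\begin{proof}
Theorem~\ref{levin} applies to $c$. Indeed, $f$ is not a Latt\`es map because
$\JJ\neq\Chat$, the closure of the orbit of $c$ lies in the null set
$\JJ\subset\CC$, and the series converges by \eqref{eq:CE}. Using \eqref{eq:CE}
again, we see that the derivative of $t\mapsto\xi_k(tu)$ at $0$ has modulus at
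least $e^{\gamma k}$ for all large $k$. Either $\rho_k=\infty$, or this function
is holomorphic on $|t|\leq r$ and Cauchy's estimate gives the claim.
\end{proof}

\subsection{A single iterate}

The next lemma is an elementary inequality of Remez type. It holds however close
$x$ is to a critical point.

\begin{Lem}\label{onestep}
There is $C_2\geq1$ with the following property. Let $x\in\JJ$, let $Y\ni x$ be
compact and connected, and put $t=\max_{y\in Y}|y-x|$. If
$0<t\leq T\leq\delta$, then
\[
\max_{|z-x|\leq T}|f(z)-f(x)|\leq C_2\,(T/t)^d\max_{y\in Y}|f(y)-f(x)|.
\]
\end{Lem}

\begin{proof}
Write $f=P/Q$ in lowest terms. The preimages $x_1,\dots,x_d$ of $f(x)$, counted
with multiplicity, lie in $\JJ\subset\CC$. So for some $b=b(x)\neq0$,
\[
f(z)-f(x)=\frac{b}{Q(z)}\prod_{i=1}^d(z-x_i).
\]
The $d$ open intervals of length $t/d$ centred at the numbers $|x_i-x|$ cannot
cover $[0,t]$. As $Y$ is connected, $|y-x|$ takes every value in $[0,t]$ on $Y$.
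Hence some $y\in Y$ satisfies $|y-x_i|\geq t/(2d)$ for all $i$. For
$|z-x|\leq T$ we get
\[
|z-x_i|\leq|y-x_i|+2T\leq5d\,(T/t)\,|y-x_i|.
\]
Multiplying over $i$ proves the lemma, with
$C_2=(5d)^d\max_{\NN_\delta}|Q|/\min_{\NN_\delta}|Q|$.
\end{proof}

\subsection{Main lemma}

\begin{Lem}\label{doubling}
Let $0<\vep<1$. There is $K\geq1$ such that, for every small $r$, there is a time
$n=n(r)$ with
\[
r^\vep\leq R_n\leq K\rho_n<\infty.
\]
\end{Lem}

\begin{proof}
Increase $k_0$ so that $\eta_k:=2\Gamma e^{-\gamma k}\leq1/2$ for $k\geq k_0$.
Take $r$ so small that $r^\vep\leq\delta$ and
$\theta:=\Gamma r^{\vep/2}\leq1/2$. We shall use that
$(1+x)/(1-x)\leq e^{4x}$ for $0\leq x\leq1/2$.

Let $n$ be the first time with $R_n\geq r^\vep$. It exists by
Lemma~\ref{growth}. For $k\leq k_0$ we have $R_k=O(r)$, so $n>k_0$ when $r$ is
small. Then $re^{\gamma(n-1)}\leq\rho_{n-1}<1$, and therefore
\begin{equation}\label{eq:time}
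n=O(\log(1/r)).
\end{equation}
For $k<n$ the set $\xi_k(B_{2r})$ lies in $\NN_\delta$. In particular
$R_n<\infty$. We have to bound $q_n$, where $q_k=R_k/\rho_k\geq1$ for
$k_0\leq k\leq n$. By Lemma~\ref{growth}, $q_{k_0}=O(1)$.

\medskip
\noindent\emph{The number of deep returns.}
Call a time $k<n$ a \emph{deep return} if $|f'(v_k)|<r^{\vep/2}$, and let $s$ be
the number of deep returns. By \eqref{eq:CE}, \eqref{eq:local} and the chain
rule,
\[
C_0\leq|(f^n)'(v_0)|\leq\Gamma^n\,r^{s\vep/2}.
\]
Taking logarithms and using \eqref{eq:time}, we find that $s=O(1)$.

\medskip
\noindent\emph{Replacing $f_a$ by $f$ for one step.}
Let $k_0\leq k<n$. Let $\rho_k^*$ and $R_k^*$ be the maxima of
$|f(\xi_k(a))-v_{k+1}|$ over $B_r$ and $B_{2r}$, respectively. For
$a\in B_{2r}$, \eqref{eq:local} and Lemma~\ref{growth} give
\[
|\xi_{k+1}(a)-f(\xi_k(a))|\leq2\Gamma r\leq\eta_k\rho_{k+1}\leq\eta_kR_{k+1}.
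\]
Thus $|\rho_k^*-\rho_{k+1}|\leq\eta_k\rho_{k+1}$ and
$|R_k^*-R_{k+1}|\leq\eta_kR_{k+1}$, so that
\begin{equation}\label{eq:freeze}
q_{k+1}\leq e^{4\eta_k}\,R_k^*/\rho_k^*.
\end{equation}

\medskip
\noindent\emph{The effect of $f$.}
If $k$ is not a deep return, then by Taylor's formula, for $|w|\leq r^\vep$,
\[
|f(v_k+w)-v_{k+1}-f'(v_k)w|\leq\Gamma|w|^2\leq\theta\,|f'(v_k)w|.
\]
Hence $R_k^*\leq(1+\theta)|f'(v_k)|R_k$ and
$\rho_k^*\geq(1-\theta)|f'(v_k)|\rho_k$, which gives
$R_k^*/\rho_k^*\leq e^{4\theta}q_k$. If $k$ is a deep return, we apply
Lemma~\ref{onestep} with $x=v_k$, $Y=\xi_k(B_r)$, $t=\rho_k$ and $T=R_k$, and get
$R_k^*/\rho_k^*\leq C_2q_k^d$. Together with \eqref{eq:freeze}, this shows that
\[
\log q_{k+1}\leq
\begin{cases}
d\log q_k+4\eta_k+\log C_2 &\text{if $k$ is a deep return,}\\
\log q_k+4\eta_k+4\theta &\text{otherwise.}
\end{cases}
\]
The first case occurs at most $s$ times, so
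\[
\log q_n\leq d^s\Big(\log q_{k_0}+s\log C_2+4\sum_{k\geq k_0}\eta_k+4n\theta\Big).
\]
Here $s$ and $q_{k_0}$ are bounded, the series converges, and $n\theta\to0$ as
$r\to0$ by \eqref{eq:time}. So $q_n$ is bounded independently of $r$.
\end{proof}

\begin{Rem}
If $f$ is slowly recurrent, then $\log|f'(v_k)|=o(k)$. By \eqref{eq:time} there
are then no deep returns at all for small $r$. So for the theorem of \cite{ABC1}
itself, Lemma~\ref{onestep} can be skipped.
\end{Rem}

\section{Conclusion and proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If every critical point of $f_a$ is captured, then $f_a$ is hyperbolic. The
critical points of $f$ in $\FF(f)$ remain captured for all small $a$. As
$\jrit(f)$ is finite, it is enough to fix $c\in\jrit(f)$ and to show that the
compact sets
\[
E_r=\{b\in B_1: c(rb)\text{ is not captured by }f_{rb}\}
\]
satisfy $m(E_r)\to0$ as $r\to0$.

With $\beta$ from Lemma~\ref{thin} and $\tau$ from Theorem~\ref{single}(iii),
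choose $\vep\in(0,1)$ such that $2\vep<\beta\tau$. Let $n=n(r)$ and $K$ be given
by Lemma~\ref{doubling}, and put
\[
g_r(b)=\frac{\xi_n(rb)-v_n}{R_n},\qquad |b|<2.
\]
These functions are holomorphic, and
\begin{equation}\label{eq:normal}
|g_r|\leq1,\qquad g_r(0)=0,\qquad \max_{B_1}|g_r|\geq1/K.
\end{equation}
If $b\in E_r$, then $\xi_n(rb)$ is not captured by $f_{rb}$, so it lies in
$\NN_{C_1r^\beta}$ by Lemma~\ref{thin}. Consequently
\begin{equation}\label{eq:small}
\area(g_r(E_r))\leq\frac{\area(\NN_{C_1r^\beta})}{R_n^2}
=O(r^{\beta\tau-2\vep})\longrightarrow0.
\end{equation}

Suppose, for a contradiction, that $m(E_r)\geq\eta>0$ along a sequence $r\to0$.
By Montel's theorem we may pass to a subsequence along which $g_r$ converges
locally uniformly on $|b|<2$ to a holomorphic function $g$. By
\eqref{eq:normal}, $g$ is not constant. So one of its partial derivatives, say
$\partial_1g$, vanishes only on a set of measure zero. Choose a compact set
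$X\subset B_1$ on which $\partial_1g\neq0$, with $m(B_1\setminus X)<\eta/2$.

Let $b\in X$ and $L=\partial_1g(b)$. There is an open ball $U$ about $b$ on which
$|\partial_1g_r-L|\leq|L|/2$ for all small $r$ in the subsequence. Let $D$ be a
disc obtained from $U$ by fixing the last $N-1$ coordinates. Since $D$ is convex,
$g_r$ is injective on $D$, and it multiplies areas there by at least $|L|^2/4$.
Hence
\[
\area(E_r\cap D)\leq4|L|^{-2}\area(g_r(E_r)).
\]
By \eqref{eq:small} and Fubini's theorem, $m(E_r\cap U)\to0$. Finitely many such
balls cover $X$, so $m(E_r)<\eta$ for all small $r$ in the subsequence. This
contradiction proves the theorem.
\end{proof}

\begin{Rem}
The choice of the parameter space mattered only in Lemma~\ref{growth}. The proof
therefore works in any holomorphic family through $f$ in which the critical
points move holomorphically and the conclusion of Theorem~\ref{levin} holds for
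each $c\in\jrit(f)$. By \cite[Theorem~2]{Le}, this includes the unicritical
family at a Collet--Eckmann parameter. There a point is captured exactly when it
escapes to $\infty$. So we also recover the main theorem of \cite{ABC2}, that the
complement of the connectedness locus has density one at such a parameter.
\end{Rem}

\end{document}
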